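# The Complete Action of the 4-d Pseudo-Conformal Field Theory and its Supersymmetric Extension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Pseudo-conformal field theory (PCFT) rests on a 4-dimensional gauge action, found by Ragiadakos, which depends on a lorentzian Cauchy-Riemann (LCR) structure and not on a metric. I strengthen this existence result as follows. 1) All the smooth local metric independent lagrangians of the LCR-tetrad and the gauge field are determined, with any number of derivatives and for any compact gauge group. For a simple group there are exactly three non-topological couplings. 2) The gauge action has a locally supersymmetric extension, which couples fermions to every LCR-manifold and remains metric independent. 3) On the static LCR-manifold, for a positive kinetic coupling, the energy of any asymptotically vanishing gauge field with non-vanishing color flux at infinity grows at least linearly with the radius. The optimal tension is computed, without linearization or any symmetry assumption on the gauge field. 4) The bound is attained by an exact colored solution with a compact source and no line singularity. The results are classical. Quantum renormalizability is not proved.

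**Contents**

**1. INTRODUCTION**

**2. COVARIANT DERIVATIVES OF THE LCR-STRUCTURE**

&emsp;2.1 Absence of further identities

**3. DERIVATION OF THE GENERAL ACTION**

&emsp;3.1 Proof of completeness

&emsp;3.2 The three couplings are not topological

**4. FERMIONS AND SUPERSYMMETRY**

**5. COLORED SOLUTIONS AND CONFINEMENT**

&emsp;5.1 The linear energy bound

&emsp;5.2 A solution without line singularity

**6. PERSPECTIVES**

## 1. INTRODUCTION

The Polyakov action uses only the two null directions of the world sheet, and so the metric drops out of it. Ragiadakos [8, 14] transferred this property to four dimensions, using spacetimes with two geodetic and shear-free null congruences [5]. Their metric independent content is an LCR-tetrad. This is a coframe $(\ell,n,m,\overline m)$, with $\ell,n$ real, such that

$$
\begin{aligned}
d\ell&=Z_1\wedge\ell+i\Phi_1\,m\wedge\overline m\\
dn&=Z_2\wedge n+i\Phi_2\,m\wedge\overline m\\
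dm&=Z_3\wedge m+\Phi_3\,\ell\wedge n .
\end{aligned}\tag{1.1}
$$

I write $(e^1,e^2,e^3,e^4)=(\ell,n,m,\overline m)$, $e^{ij}=e^i\wedge e^j$ and $\mathrm{vol}=ie^{1234}$. The dual frame is $e_i$. An LCR-structure is such a tetrad up to the tetrad-Weyl transformations

$$
e^i\to\lambda_ie^i,\qquad \lambda_1,\lambda_2>0,\qquad \lambda_4=\overline{\lambda_3}\neq0, \tag{1.2}
$$

where the $\lambda_i$ are functions. Repeated indices are not summed.

Let $G$ be a compact gauge group, with a positive invariant product $\langle\,,\rangle$ on its Lie algebra, and put $F_{ij}=F(e_i,e_j)$. The two lagrangians of [14] are

$$
\begin{aligned}
L_I&=\big(\langle F_{13},F_{24}\rangle+\langle F_{14},F_{23}\rangle\big)\,\mathrm{vol}\\
L_R&=i\big(\langle F_{13},F_{24}\rangle-\langle F_{14},F_{23}\rangle\big)\,\mathrm{vol}.
\end{aligned}\tag{1.3}
$$

That paper adopts $L_R$ and imposes (1.1) with Lagrange multipliers. I will always work with tetrads that satisfy (1.1). Three questions about this construction will be answered.

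The first is completeness. The renormalizability argument of PCFT requires that the symmetry allow only a few counterterms. Two more invariants were noticed in [9], namely $\langle F_{12},F_{34}\rangle e^{1234}$ and

$$
L_\Phi=\Phi_1\Phi_2|\Phi_3|^2\,\mathrm{vol}. \tag{1.4}
$$

The latter was given as an example, with an argument that it is not generated. Uniqueness of the second order gauge field equation is asserted in [12]. I know of no classification which covers derivatives of the $\Phi_i$, the $Z_i$ and $F$.

The second is the existence of fermions. It is stated in [10, 14] that the symmetries exclude fermionic fields, and [14] suggests that supersymmetry may be incompatible with metric independence.

The third is confinement. The existing arguments use either a linear static potential [10, 14] or the string-like singularities of particular solutions [12, 13, 14]. They do not exclude other colored configurations with finite energy.

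Section 2 develops the necessary calculus. In section 3 I derive the general action, and in section 4 the supersymmetric extension of its gauge part. Section 5 contains the energy bound and the solution that attains it.

## 2. COVARIANT DERIVATIVES OF THE LCR-STRUCTURE

Let $\alpha\in\{1,2\}$ and $\beta\in\{3,4\}$. A prime denotes the partner index, $1\leftrightarrow2$ and $3\leftrightarrow4$. With $Z_4=\overline{Z_3}$ and $(T_1,T_2,T_3,T_4)=(i\Phi_1,i\Phi_2,\Phi_3,\overline{\Phi_3})$, the relations (1.1) become

$$
de^i=Z_i\wedge e^i+\Theta^i,\qquad \Theta^\alpha=T_\alpha e^{34},\qquad \Theta^\beta=T_\beta e^{12}. \tag{2.1}
$$

A quantity $X$ has weight $w=(w_1,\dots,w_4)$ if (1.2) multiplies it by $\prod\lambda_i^{-w_i}$. Let $u_j$ be the unit weights. Then $F_{jk}$ has weight $u_j+u_k$, and the weights of the $T_i$ are

$$
T_1:(-1,0,1,1),\quad T_2:(0,-1,1,1),\quad T_3:(1,1,-1,0),\quad T_4:(1,1,0,-1). \tag{2.2}
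$$

Under (1.2) we may take $Z_i\to Z_i+d\ln\lambda_i$. Hence

$$
\nabla X=DX+\sum_iw_iZ_iX=\sum_j(\nabla_jX)\,e^j \tag{2.3}
$$

is covariant, where $D$ is the gauge covariant derivative. The weight of $\nabla_jX$ is $w+u_j$. I write $Z_{i,j}=Z_i(e_j)$, $R_i=dZ_i$ and $R_{i,jk}=R_i(e_j,e_k)$. For adjoint-valued $X$,

$$
[\nabla_j,\nabla_k]X=[F_{jk},X]+\sum_i\big(w_iR_{i,jk}X-\Theta^i_{jk}\nabla_iX\big). \tag{2.4}
$$

The first term is absent for gauge singlets.

The main difficulty is that (2.1) does not determine $Z_{i,i}$, as was observed in [11]. We may make the shift

$$
Z_i\to Z_i+f_ie^i,\qquad \nabla_j\to\nabla_j+w_jf_j,\qquad S_{ij}\to S_{ij}+\nabla_jf_i . \tag{2.5}
$$

Here $S_{ij}:=R_{i,ji}$ for $j\ne i$, and $f_i$ has weight $u_i$. The functions $f_1,f_2$ are real and $f_4=\overline{f_3}$. Notice that the operator $\nabla_j$ is unambiguous on quantities with $w_j=0$.

The exterior derivative of (2.1) gives

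$$
\begin{aligned}
R_\alpha\wedge e^\alpha+\nabla T_\alpha\wedge e^{34}+T_\alpha e^{12}\wedge(T_3e^4-T_4e^3)&=0\\
R_\beta\wedge e^\beta+\nabla T_\beta\wedge e^{12}+T_\beta e^{34}\wedge(T_1e^2-T_2e^1)&=0 .
\end{aligned}\tag{2.6}
$$

For $\alpha=1$ the four components are

$$
\nabla_2T_1=0,\quad R_{1,34}=-\nabla_1T_1,\quad R_{1,23}=T_1T_4,\quad R_{1,24}=-T_1T_3 . \tag{2.7}
$$

In general, (2.6) says that $\nabla_{i'}T_i=0$. It also expresses every component of $R_i$ other than the $S_{ij}$ through $T$ and $\nabla T$.

Finally, let $X$ be a singlet of weight $(1,1,1,1)-u_i$. Then

$$
(\nabla_iX)\,e^{1234}=d\big(X\,\iota_{e_i}e^{1234}\big), \tag{2.8}
$$

because every $\Theta$-term on the right contains a repeated 1-form.

### 2.1 Absence of further identities

We need to know that the first derivatives of $T$ obey no other relation.

**Lemma.** *The values at a point of $T_i$ and of $\nabla_jT_i$, $j\neq i'$, can be prescribed arbitrarily, subject only to the reality conditions.*

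*Proof.* Use coordinates $x^1,x^2,x^3,x^4=\overline{x^3}$, with $x^1,x^2$ real. Take $T_i$ and $Z_{i,j}$ to be affine functions, with the prescribed 1-jet of $T_i$ and with $Z_{i,j}(0)=0$. Choose the derivatives of $Z_{i,j}$ so that (2.6) holds at the origin, where $e^i=dx^i$. The right side of (2.1) then defines affine structure functions $C^i_{jk}(x)$. Put

$$
\tilde e^i=dx^i+\tfrac12\sum_{j,k} C^i_{jk}(0)\,x^jdx^k .
$$

Then $\frac12\sum C^i_{jk}(x)\tilde e^{jk}-d\tilde e^i=\gamma^i+O(|x|^2)$, where the 2-form $\gamma^i$ has linear coefficients. The condition $d\gamma^i=0$ is exactly (2.6) at the origin. Hence $\gamma^i=d\pi^i$, where $\pi^i$ has quadratic coefficients. The coframe $\hat e^i=\tilde e^i+\pi^i$ satisfies (2.1) up to $O(|x|^2)$.

The exact LCR conditions are the eight real equations

$$
de^\alpha(e_{\alpha'},e_\beta)=0,\qquad de^\beta(e_{\beta'},e_\alpha)=0 .
$$

Take $s=x^1+x^2+x^3+x^4$ as evolution variable and write $\partial_se^i=\sum_j h^i_je^j$. At the origin, the $s$-derivatives enter these equations as $h^\alpha_\beta-h^\alpha_{\alpha'}$ and $h^\beta_\alpha-h^\beta_{\beta'}$. The equations can therefore be solved analytically for the $s$-derivatives of the eight components $e^\alpha(\partial_\beta)$ and $e^\beta(\partial_\alpha)$.

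Keep the other eight components equal to those of $\hat e$, and use $\hat e$ as data on $s=0$. The Cauchy-Kovalevskaya theorem gives an exact LCR-tetrad. It has the same 2-jet as $\hat e$ at the origin, because $\hat e$ solves the same Cauchy problem up to $O(|x|^2)$. ∎

## 3. DERIVATION OF THE GENERAL ACTION

Write $de^i=\frac12\sum C^i_{jk}e^{jk}$. By a *local lagrangian* I mean a 4-form $L=Pe^{1234}$, where $P$ is a smooth, everywhere defined function of finitely many of the generally covariant variables

$$
e_{l_1}\cdots e_{l_r}C^i_{jk},\qquad D_{l_1}\cdots D_{l_r}F_{jk},\qquad r\geq0 . \tag{3.1}
$$

I call $L$ *metric independent* if it is unchanged by gauge transformations and by (1.2), for all LCR-tetrads and all gauge fields. Neither polynomiality nor a particular derivative order is assumed.

**Theorem 1.** *On LCR-tetrads, every metric independent local lagrangian has the form*

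$$
\begin{aligned}
L=\Big\{&b_0(F_{12},F_{34})+b_1(F_{13},F_{24})+b_2(F_{14},F_{23})\\
&+\sum_{\alpha,\beta}T_\alpha T_\beta\,\phi_{\alpha\beta}(F_{\alpha\beta})+\mu_0\,T_1T_2T_3T_4\Big\}\,e^{1234}+dK .
\end{aligned}\tag{3.2}
$$

*Here the $b_k$ are $G$-invariant bilinear forms, the $\phi_{\alpha\beta}$ are $G$-invariant linear forms, $\mu_0$ is a constant, and $K$ is an invariant local 3-form. Conversely, every such $L$ is metric independent. If $G$ is simple and $L$ is real, then*

$$
L=\kappa L_I+\kappa'L_R+\mu L_\Phi+\nu\langle F\wedge F\rangle+dK \tag{3.3}
$$

*with real constants. No non-zero combination of $L_I,L_R,L_\Phi$ is a multiple of $\langle F\wedge F\rangle$ plus an exact form.*

Smoothness at the vacuum $e^i=dx^i$ is essential. Where all the $\Phi_i$ are non-zero, they single out a normalized tetrad [11]. Any lagrangian of the corresponding metric is then an LCR invariant, but in general it does not extend smoothly to the vacuum.

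### 3.1 Proof of completeness

The converse follows from the weights (2.2). The direct statement takes five steps. The first two adapt standard devices: the homogeneous function theorem [7] and covariant jet coordinates [2].

**1) $P$ is a polynomial.** The constant transformation $\lambda_i=1/t$ multiplies the variables (3.1) by $t^{r+1}$ and $t^{r+2}$ respectively. It must multiply $P$ by $t^4$. Compare the Taylor expansions at $t=0$. On LCR data, $P$ equals the part of its Taylor series at the origin which has this weighted degree four.

**2) $P$ is covariant.** Make any choice of the $Z_i$. A frame derivative of $Z_{i,j}$ differs from its total symmetrization by derivatives of $R_i$ and products of lower order terms. By induction, $P$ is a polynomial in the covariant derivatives of $T,R,F$ and in the symmetrized derivatives $e_{(l_1}\cdots e_{l_r}Z_{|i|,j)}$, $r\geq0$.

At a given point $x$, the latter can be annihilated order by order by a transformation (1.2) with $\lambda_i(x)=1$. This changes neither $P(x)$ nor the covariant quantities at $x$. So they can be deleted from the polynomial. Using constant transformations (1.2), we keep only its part of weight $(1,1,1,1)$. Averaging over $G$ makes its coefficients $G$-invariant.

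**3) The possible monomials.** Let a monomial contain $k_i$ factors $T_i$. Let $d_i$ count the occurrences of $i$ as an index of a $\nabla$ or as a 2-form index of $F$ or $R$. By (2.2),

$$
d_\alpha=1+k_\alpha-k_3-k_4,\qquad d_\beta=1+k_\beta-k_1-k_2,\qquad \sum_i(d_i+k_i)=4 .
$$

Suppose $k_1+k_2\geq2$. Then $d_\beta\geq0$ forces $k_3,k_4\geq1$, and $d_\alpha\geq0$ in turn forces $k_1,k_2\geq1$. Hence all $k_i=1$. The same happens if $k_3+k_4\ge2$. Only four patterns are therefore possible:

| factors $T$ | remaining indices |
|---|---|
| none | $1,2,3,4$ |
| $T_i$ | $i,i,i'$ |
| $T_\alpha T_\beta$ | $\alpha,\beta$ |
| $T_1T_2T_3T_4$ | none |

**4) Removal of the $R_i$.** We use (2.6) to eliminate all components of $R_i$ except the $S_{ij}$. By (2.4), reordering derivatives only adds monomials with more factors. There are at most four factors, so we may fix any order we like. In particular, the third derivative of $T_i$ with indices $i,i,i'$ is eliminated, because $\nabla_{i'}T_i=0$.

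By the table, the $S_{ij}$ can occur only as

$$
S_{ij},\qquad \nabla_iS_{ii'},\qquad \nabla_{i'}S_{ii'},\qquad \nabla_k\nabla_lS_{ij}\quad(i,j,k,l\text{ distinct}). \tag{3.4}
$$

The identity $dR_i=0$ expresses $\nabla_lS_{ij}-\nabla_jS_{il}$ through $\nabla_iR_{i,jl}$ and products $TR$. These are reduced as above. Hence only the symmetrization in $j,k,l$ of the last expression in (3.4) has to be kept.

Under the shift (2.5), the retained quantities change by

$$
\nabla_jf_i,\qquad\nabla_i\nabla_{i'}f_i,\qquad\nabla_{i'}\nabla_{i'}f_i,\qquad\nabla_{(k}\nabla_l\nabla_{j)}f_i,
$$

plus terms with lower derivatives of the $f$'s. These are distinct derivatives of the $f_i$, and they have the same reality properties as the quantities they shift. So all the retained quantities can be annihilated at $x$, whatever values $f_i(x)$ we prescribe. I call such a choice of the $Z_i$ *normal at $x$*.

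For a normal choice, $P(x)=P_0(x)$, where $P_0$ is a fixed linear combination of the components of

$$
F_{ij}\otimes F_{kl},\quad \nabla_i\nabla_jF_{kl}\quad(i,j,k,l\text{ distinct}),\qquad T_\alpha T_\beta F_{\alpha\beta},\qquad T_1T_2T_3T_4, \tag{3.5}
$$

and of the six kinds of monomials in the next table.

**5) The remaining shifts.** Two normal choices are related by a shift with arbitrary $f_i(x)$ and with $\nabla_jf_i(x)=0$ for $j\neq i$. The value $P_0(x)$ cannot change, because $P$ does not depend on the choice. The monomials (3.5) are unaffected by any shift. For the others, (2.2) and (2.5) give:

| monomial | variation linear in $f$ |
|---|---|
| $T_i\nabla_iF_{ii'}$ | $f_iT_iF_{ii'}$ |
| $(\nabla_iT_i)F_{ii'}$ | $-f_iT_iF_{ii'}$ |
| $T_\beta\nabla_\alpha\nabla_\beta T_\alpha$ | $f_\beta T_\beta\nabla_\alpha T_\alpha-f_\alpha T_\beta\nabla_\beta T_\alpha$ |
| $\nabla_\alpha T_\alpha\,\nabla_\beta T_\beta$ | $-f_\beta T_\beta\nabla_\alpha T_\alpha-f_\alpha T_\alpha\nabla_\beta T_\beta$ |
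| $\nabla_\beta T_\alpha\,\nabla_\alpha T_\beta$ | $f_\beta T_\alpha\nabla_\alpha T_\beta+f_\alpha T_\beta\nabla_\beta T_\alpha$ |
| $T_\alpha\nabla_\alpha\nabla_\beta T_\beta$ | $-f_\beta T_\alpha\nabla_\alpha T_\beta+f_\alpha T_\alpha\nabla_\beta T_\beta$ |

The value $F(x)$ is arbitrary, so the Lemma shows that the distinct monomials in the right column are linearly independent. The first two rows must therefore have equal coefficients in $P_0$, and so must the last four. They combine into

$$
\nabla_i(T_iF_{ii'}),\qquad \nabla_\alpha\nabla_\beta(T_\alpha T_\beta). \tag{3.6}
$$

In (3.5) and (3.6), each $\nabla_j$ acts on a quantity with $w_j=0$. Thus $P_0$ does not depend on the choice of the $Z_i$ at all, and $P=P_0$ at every point. By (2.8), the terms (3.6) and $\nabla_i\nabla_jF_{kl}$, contracted with their invariant coefficients, are exterior derivatives of invariant 3-forms. This proves (3.2).

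For simple $G$ there is no invariant linear form, and each $b_k$ is a multiple of $\langle\,,\rangle$. We have $T_1T_2T_3T_4\,e^{1234}=iL_\Phi$ and

$$
\tfrac12\langle F\wedge F\rangle=\langle F_{12},F_{34}\rangle e^{1234}+L_R .
$$

The real part of (3.2) is then (3.3).

### 3.2 The three couplings are not topological

Consider $S^1\times S^3$, with angle $\tau$ and left invariant forms satisfying $d\chi^1=\chi^2\wedge\chi^3$ cyclically. For a constant $|\zeta|<\pi/2$ put

$$
\ell,\ n=d\tau+\sin\zeta\,\chi^1\pm\cos\zeta\,\chi^3,\qquad m=\chi^1+\sin\zeta\,d\tau+i\cos\zeta\,\chi^2 .
$$

Differentiation gives

$$
\begin{aligned}
d\ell&=\tan\zeta\;\chi^2\wedge\ell+\frac{i}{2\cos^2\zeta}\,m\wedge\overline m\\
dn&=-\tan\zeta\;\chi^2\wedge n-\frac{i}{2\cos^2\zeta}\,m\wedge\overline m\\
dm&=\frac{i}{\cos\zeta}\,\chi^3\wedge m-\frac{i\sin\zeta}{2\cos^2\zeta}\,\ell\wedge n .
\end{aligned}\tag{3.7}
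$$

These LCR-structures deform the $U(2)$ structure of [11], which is the case $\zeta=0$. Since $\mathrm{vol}=-4\cos^4\zeta\,d\tau\wedge\chi^{123}$, we find

$$
L_\Phi=\frac{\sin^2\zeta}{4\cos^4\zeta}\,d\tau\wedge\chi^{123}. \tag{3.8}
$$

Its integral over the closed manifold varies with $\zeta$. Taking $F=0$, we see that a topological combination must have $\mu=0$.

Now put $c=\kappa+i\kappa'$ and

$$
L_G=\kappa L_I+\kappa'L_R=\big(c\langle F_{13},F_{24}\rangle+\overline c\langle F_{14},F_{23}\rangle\big)\,\mathrm{vol}. \tag{3.9}
$$

Its kinetic form at a real covector $\xi$ is obtained by substituting $F=\xi\wedge A$. For $\xi_1\xi_2\xi_3\ne0$ write $A_j=\xi_jv_j$. The three real gauge invariant variables $p,q,s$ are defined by

$$
2p=v_3+v_4-v_1-v_2,\qquad 2q=v_2-v_1,\qquad 2is=v_3-v_4 .
$$

For each color the kinetic form is

$$
2\xi_1\xi_2|\xi_3|^2\big[\kappa(p^2-q^2+s^2)+2\kappa'qs\big]. \tag{3.10}
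$$

It vanishes identically only if $c=0$, while a topological term has no kinetic form. This completes the proof of Theorem 1. ∎

Notice that the determinant of the bracket in (3.10) is $-\kappa|c|^2$. Hence the kinetic form is invertible modulo gauge transformations exactly when $\kappa\neq0$. The propagator of $L_I$ was computed in [9]. The action $L_R$ has none after ordinary gauge fixing, because the mode $p$ is absent from it.

## 4. FERMIONS AND SUPERSYMMETRY

The Polyakov action has a locally supersymmetric extension [3, 4]. Its chiral version is written in $(1,0)$ superspace [6], where one null derivative acquires an odd square root. I apply this idea to the direction $e_1$. Complex conjugation is taken not to reverse odd factors, so no additional factors of $i$ appear.

Consider a supermanifold of dimension $4|1$. A *super-tetrad* consists of a real odd vector field $\mathcal D$ and even vector fields $V_2=\overline{V_2}$, $V_3$ and $V_4=\overline{V_3}$. Together with $V_1=\mathcal D^2$ they must form a frame, and they must satisfy

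$$
[\mathcal D,V_\beta]\in\mathrm{span}(\mathcal D,V_\beta),\qquad [V_2,V_\beta]\in\mathrm{span}(\mathcal D,V_2,V_\beta). \tag{4.1}
$$

The first condition implies $[V_1,V_\beta]\in\mathrm{span}(\mathcal D,V_1,V_\beta)$. When the odd variables are set to zero, we obtain $[e_\alpha,e_\beta]\in\mathrm{span}(e_\alpha,e_\beta)$, which is (1.1).

The *super tetrad-Weyl transformations* multiply $\mathcal D,V_2,V_3,V_4$ by invertible even superfunctions $\Lambda,\Lambda_2,\Lambda_3,\overline{\Lambda_3}$, with $\Lambda,\Lambda_2$ positive. They preserve (4.1).

The gauge superfield is a connection whose curvature obeys $\mathcal F(\mathcal D,\mathcal D)=0$. Let $\mathrm{Ber}$ be the Berezinian volume element dual to the frame $(V_1,\dots,V_4\,|\,\mathcal D)$, normalized like $\mathrm{vol}$. I define

$$
I_S=\int\mathrm{Ber}\,\Big\{c\,\langle\mathcal F(\mathcal D,V_3),\mathcal F(V_2,V_4)\rangle+\overline c\,\langle\mathcal F(\mathcal D,V_4),\mathcal F(V_2,V_3)\rangle\Big\}. \tag{4.2}
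$$

**Theorem 2.** *The action $I_S$ is invariant under superdiffeomorphisms, super gauge transformations and super tetrad-Weyl transformations. Every LCR-tetrad lifts to a super-tetrad, on which*

$$
I_S=\int L_G-\int\mathrm{vol}\,\Big\{c\,\langle\psi_3,\nabla_2\psi_4-\nabla_4\psi_2\rangle+\overline c\,\langle\psi_4,\nabla_2\psi_3-\nabla_3\psi_2\rangle\Big\}. \tag{4.3}
$$

*Here $\psi_2=\overline{\psi_2}$, $\psi_3$ and $\psi_4=\overline{\psi_3}$ are anticommuting adjoint fields, and $\psi_j$ has weight $u_j+\frac12u_1$.*

*Proof.* The first two invariances hold by construction. Under a rescaling,

$$
V_1\to\Lambda^2V_1+\Lambda(\mathcal D\Lambda)\mathcal D .
$$

The change of frame is triangular, with Berezinian $\Lambda^2\Lambda_2|\Lambda_3|^2/\Lambda$. So $\mathrm{Ber}$ is divided by $\Lambda\Lambda_2|\Lambda_3|^2$. The bracket in (4.2) is multiplied by the same factor, and the constraint on $\mathcal F$ is preserved.

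Given an LCR-tetrad, add an odd coordinate $\vartheta$ and put

$$
\mathcal D=\partial_\vartheta+\vartheta e_1,\qquad V_j=e_j+\tfrac12Z_{1,j}\,\vartheta\partial_\vartheta\quad(j=2,3,4). \tag{4.4}
$$

Then $V_1=e_1$. From (2.1) we have $[e_1,e_\beta]=Z_{1,\beta}e_1-Z_{\beta,1}e_\beta$, and hence

$$
[\mathcal D,V_\beta]=\tfrac12Z_{1,\beta}\,\mathcal D-\vartheta Z_{\beta,1}V_\beta .
$$

The bracket $[V_2,V_\beta]$ equals $[e_2,e_\beta]$ plus a multiple of $\vartheta\partial_\vartheta=\vartheta\mathcal D$. Thus (4.1) holds. The frame is obtained from $(e_i\,|\,\partial_\vartheta)$ by two unipotent changes, so $\mathrm{Ber}=\mathrm{vol}\,d\vartheta$.

A gauge transformation removes the $\vartheta$-independent part of $\mathcal A(\partial_\vartheta)$. The constraint then gives $\mathcal A(\partial_\vartheta)=0$ and $\mathcal A(e_j)=A_j+\vartheta\psi_j$, with $\psi_1=0$. Therefore

$$
\mathcal F(\partial_\vartheta,e_j)=\psi_j,\qquad \mathcal F(e_j,e_k)=F_{jk}+\vartheta(D\psi)_{jk},\qquad\psi=\sum_j\psi_je^j .
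$$

Inserting (4.4), we find

$$
\mathcal F(\mathcal D,V_\beta)=\psi_\beta+\vartheta F_{1\beta},\qquad
\mathcal F(V_2,V_\beta)=F_{2\beta}+\vartheta(\nabla_2\psi_\beta-\nabla_\beta\psi_2).
$$

The terms $\frac12Z_{1,j}$ supply exactly the weight $\frac12u_1$. The coefficient of $\vartheta$ in (4.2) is (4.3). ∎

The metric independence of (4.3) can also be read off directly. Each product in the fermionic bracket has weight $(1,1,1,1)$, and each $\nabla_j$ acts on a field with $w_j=0$.

In general, local supersymmetry acts on the super-tetrad too. On the vacuum, part of it survives as a symmetry of (4.3) alone. For any real function $\epsilon(x^1)$, define the odd derivation

$$
\delta A_1=0,\qquad\delta A_j=\epsilon\psi_j,\qquad\delta\psi_j=\epsilon F_{1j}\qquad(j=2,3,4). \tag{4.5}
$$

Put $Y=D_2\psi_4-D_4\psi_2$. Then $\delta F_{13}=D_1(\epsilon\psi_3)$ and $\delta F_{24}=\epsilon Y$. The Bianchi identity and $[\psi_2,\psi_4]=[\psi_4,\psi_2]$ give $\delta Y=\epsilon D_1F_{24}$. Hence

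$$
\delta\big(\langle F_{13},F_{24}\rangle-\langle\psi_3,Y\rangle\big)=\partial_1\big(\epsilon\langle\psi_3,F_{24}\rangle\big),
$$

and likewise with $3\leftrightarrow4$. Moreover,

$$
\delta^2A_j=\epsilon^2F_{1j},\qquad \delta^2\psi_j=\epsilon^2D_1\psi_j+\tfrac12(\partial_1\epsilon^2)\,\psi_j .
$$

So $\delta^2$ is the pseudo-conformal transformation generated by $\epsilon^2\partial_1$, up to a gauge transformation. This supersymmetry is of the world-sheet type. It is not 4-dimensional Poincaré supersymmetry.

## 5. COLORED SOLUTIONS AND CONFINEMENT

As in [14], I now study the gauge field on a fixed LCR-manifold, without fermions. Let $F^\times=\sum F_{\alpha\beta}e^{\alpha\beta}$ be the mixed part of $F$. Let $J$ multiply $e^{13},e^{24}$ by $-i$ and $e^{14},e^{23}$ by $i$. Then

$$
L_G=\tfrac12\langle F\wedge H\rangle,\qquad H=\kappa JF^\times+\kappa'F^\times, \tag{5.1}
$$

and the field equation is $DH=0$. By color charge I mean the Gauss-law charge, which is the flux of $H$. (For $L_R$, the constants called charges in [14] are instead fluxes of the dual form $JF^\times$.)

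The static LCR-structure of [14] is, up to (1.2),

$$
\ell,\ n=\tfrac1{\sqrt2}(\omega^0\mp\omega^1),\qquad m=\tfrac1{\sqrt2}(\omega^2+i\omega^3),
$$

where $\rho^2=r^2+a^2\cos^2\theta$ and

$$
\begin{aligned}
\omega^0&=\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi),&\omega^1&=dr,\\
\omega^2&=d\theta,&\omega^3&=\frac{\sin\theta}{\rho^2}\big((r^2+a^2)d\varphi-a\,dt\big).
\end{aligned}\tag{5.2}
$$

I assume that $a\ne0$, and that $\Delta(r)$ is smooth and positive for $r\geq0$ with $\Delta/r^2\to1$ at infinity. This includes the over-extreme Kerr-Newman structure used in [14]. With $d\Omega=\sin\theta\,d\theta\, d\varphi$, we have $\mathrm{vol}=(\Delta/\rho^2)\,dt\,dr\,d\Omega$.

Expand the two forms as

$$
\begin{aligned}
F&=E\,\omega^{01}+B\,\omega^{23}+y_1\omega^{02}+y_2\omega^{13}+y_3\omega^{03}+y_4\omega^{12}\\
H&=h_1\omega^{02}+h_2\omega^{13}+h_3\omega^{03}+h_4\omega^{12}.
\end{aligned}\tag{5.3}
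$$

Since $J\omega^{02}=-\omega^{13}$, $J\omega^{03}=\omega^{12}$ and $J^2=-1$, we have

$$
h_1=\kappa y_2+\kappa'y_1,\qquad h_2=\kappa'y_2-\kappa y_1,\qquad |h_1|^2+|h_2|^2=|c|^2\big(|y_1|^2+|y_2|^2\big). \tag{5.4}
$$

The lagrangian is $L_G=\mathcal L\,dt\,dr\,d\Omega$, where

$$
\mathcal L=\frac{\Delta}{\rho^2}\Big[\frac\kappa2\big(|y_1|^2-|y_2|^2+|y_3|^2-|y_4|^2\big)+\kappa'\big(\langle y_3,y_4\rangle-\langle y_1,y_2\rangle\big)\Big].
$$

The frame and coordinate components are related by

$$
y_1=\frac{(r^2+a^2)F_{t\theta}+aF_{\varphi\theta}}{\Delta},\quad
y_2=\frac{F_{r\varphi}}{\sin\theta}-a\sin\theta\, F_{tr},\quad
y_3=\frac{\rho^2F_{t\varphi}}{\Delta\sin\theta},\quad y_4=F_{r\theta},
$$

$$
\rho^2F_{t\theta}=\Delta y_1+a\sin\theta\,B,\qquad \rho^2F_{tr}=\Delta E+a\sin\theta\,y_2 .
$$

The gauge invariant Noether energy density of $\partial_t$ is $\mathcal H=\sum_\mu\langle F_{t\mu},\partial\mathcal L/\partial F_{t\mu}\rangle-\mathcal L$. Substitution gives

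$$
\begin{aligned}
\mathcal H={}&\frac{\kappa\Delta}{2\rho^4}\Big[(\rho^2+2a^2\sin^2\theta)\big(|y_1|^2+|y_2|^2\big)+\rho^2\big(|y_3|^2+|y_4|^2\big)\Big]\\
&+\frac{a\sin\theta}{\rho^4}\Big[\Delta^2\langle E,h_1\rangle-(r^2+a^2)\langle B,h_2\rangle\Big].
\end{aligned}\tag{5.5}
$$

On a slice of constant $t$, the energy between a fixed radius $r_0>0$ and $R$ is

$$
\mathcal E(R)=\int_{r_0}^Rdr\oint\mathcal H\,d\Omega .
$$

### 5.1 The linear energy bound

On a sphere of constant $t$ and $r$, only the first term of $H$ survives. I define the gauge invariant total flux

$$
\mathcal Q(r)=\oint|H|=\oint\frac{|a|\Delta\sin\theta}{\rho^2}\,|h_1|\,d\Omega . \tag{5.6}
$$

In every gauge it is at least the norm of the color charge $\oint H$.

**Theorem 3.** *Let $\kappa>0$. Consider any smooth gauge field on $r\geq r_0$ such that, on the chosen slice,*

$$
\oint\big(|E|^2+r^{-4}|B|^2\big)\,d\Omega\to0\qquad(r\to\infty). \tag{5.7}
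$$

*Then*

$$
\liminf_{R\to\infty}\frac{\mathcal E(R)}{R}\ \geq\ \sigma\,\liminf_{r\to\infty}\mathcal Q(r)^2,\qquad
\sigma=\frac{3\kappa}{16\pi a^2(\kappa^2+\kappa'^2)} . \tag{5.8}
$$

Condition (5.7) holds whenever the cartesian components of $F$ tend uniformly to zero, at any rate. The field may be non-abelian and time dependent. Estimating an energy from a flux is a known device in effective models of confinement [1]. Here it works because of the form of (5.6).

*Proof.* Fix $0<\delta<1$. As $r\to\infty$, the coefficient of $|y_1|^2+|y_2|^2$ in (5.5) tends uniformly to $\kappa/2$. The coefficient of $\langle E,h_1\rangle$ is bounded, and that of $\langle B,h_2\rangle$ is $O(r^{-2})$. We use (5.4) and apply Young's inequality to these two terms. For all large $r$,

$$
\mathcal H\geq(1-\delta)\frac{\kappa}{2|c|^2}\big(|h_1|^2+|h_2|^2\big)-C_\delta\big(|E|^2+r^{-4}|B|^2\big),
$$

where $C_\delta$ does not depend on the field. Since $\oint\sin^2\theta\,d\Omega=8\pi/3$, the Cauchy-Schwarz inequality in (5.6) gives, for large $r$,

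$$
\mathcal Q(r)^2\leq(1+\delta)\frac{8\pi a^2}{3}\oint|h_1|^2\,d\Omega .
$$

By (5.7), it follows that

$$
\oint\mathcal H\,d\Omega\geq\frac{1-\delta}{1+\delta}\,\sigma\,\mathcal Q(r)^2-o(1).
$$

Integrate in $r$, divide by $R$, let $R\to\infty$, and then let $\delta\to0$. ∎

Hence a finite energy configuration satisfying (5.7) cannot have a non-zero color charge at infinity. For ordinary Yang-Mills theory this is false, as the Coulomb field shows.

### 5.2 A solution without line singularity

Let $Q$ be any element of the Lie algebra, and put

$$
k=\frac{3Q}{8\pi a},\qquad N(r,\theta)=\int_0^r\frac{s^2+a^2\cos^2\theta}{\Delta(s)}\,ds .
$$

**Theorem 4.** *For every $c\neq0$, the potential*

$$
A=\frac{k}{|c|^2}\Big[\kappa N\sin\theta\;\omega^3+\frac{\kappa'}{\Delta}\big(r^2\cos\theta+\tfrac13a^2\cos^3\theta\big)\,\omega^0\Big] \tag{5.9}
$$

*solves $DH=0$ and has color charge $Q$. It is smooth outside the compact disc $r=0$, including on the symmetry axis. It satisfies (5.7), and $\mathcal E(R)/R\to\sigma|Q|^2$. In particular, the constant in (5.8) is optimal.*

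*Proof.* The potential takes values in one direction of the Lie algebra, so all commutators vanish. It is built from smooth functions of $r$ and $\cos\theta$, and from the forms $dt$ and $\sin^2\theta\,d\varphi$, which are smooth on the axis.

For $A=A_0\omega^0+A_3\omega^3$ with coefficients depending only on $r$ and $\theta$, we have

$$
y_1=-\partial_\theta A_0,\qquad y_2=\partial_rA_3,\qquad y_3=y_4=0 .
$$

For (5.9) this gives $(y_1,y_2)=(\kappa',\kappa)\,k\rho^2\sin\theta/(|c|^2\Delta)$. By (5.4), $h_1=k\rho^2\sin\theta/\Delta$, and the other $h_j$ vanish. Thus

$$
H=k\sin\theta\,(dt-a\sin^2\theta\,d\varphi)\wedge d\theta . \tag{5.10}
$$

This form is closed. On each sphere it equals $ka\sin^2\theta\,d\Omega$. So its flux is $Q$, and $\mathcal Q(r)=|Q|$.

The other two components of $F$ are

$$
E=\frac{2rA_t-\partial_r(\Delta A_0)}{\Delta},\qquad B=\frac{\partial_\theta(\sin\theta\,A_3)}{\sin\theta}-2a\cos\theta\,A_t,
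$$

where $A_t=(\Delta A_0-a\sin\theta\,A_3)/\rho^2$ is bounded at infinity. Hence $E=O(1/r)$ and $B=O(r)$, which proves (5.7). Formula (5.5) now gives $\mathcal H\to\kappa|k|^2\sin^2\theta/(2|c|^2)$ uniformly. The integral of this limit over the sphere is $\sigma|Q|^2$. ∎

Notice what happens for the action $L_R$, that is for $\kappa=0$. The density (5.5) of this solution becomes

$$
\mathcal H=-\frac{4a^3|k|^2}{3\kappa'}\,\frac{r\sin^2\theta\cos^3\theta}{\rho^4}.
$$

It is absolutely integrable, and its integral is zero. So $L_R$ alone admits a colored field with finite energy and without a line singularity. The linear growth of the energy is due to the coupling $\kappa$, which is also the coupling that makes the kinetic form invertible.

## 6. PERSPECTIVES

The form of the PCFT lagrangian is now fixed by its symmetry. For $SU(3)$, any counterterm given by a smooth invariant local lagrangian of the LCR-tetrad and the gauge field changes only $\kappa,\kappa',\mu$ and $\nu$, up to an exact form. Metric independence is compatible with fermions and with local supersymmetry. For $\kappa>0$ the gauge action confines color classically on the static LCR-manifold, with the exact tension (5.8).

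These results do not establish the quantum theory. One must still prove that the divergences are local and that there are no anomalies. Lagrangians that are invariant only up to a surface term are not covered by Theorem 1. Locality needs particular care, because (3.10) degenerates on $\xi_1\xi_2|\xi_3|^2=0$ rather than on a light cone, and so ordinary power counting cannot be assumed. The density (5.5) is linear in $E$ and $B$, so Theorem 3 is an asymptotic bound and not a stability theorem. I also make no claim about the identification of these structures with observed particles. A natural next step is to compute the one-loop divergences of (4.3) and see whether the fermions cancel those of the gauge field.
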